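\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27truemm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\gen}{gen}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title[Minimal resolutions of Iwasawa modules: a short proof]
{A short proof of the Kataoka--Kurihara theorem on minimal resolutions of Iwasawa modules}
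\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a finite $p$-extension $K/k$ of totally real fields, Kataoka and Kurihara bounded the minimal numbers of generators and relations of the $S$-ramified Iwasawa module $X_{K_\infty,S}$ over $\Z_p[[\Gal(K_\infty/k)]]$.
We give a short proof of their theorem, including its non-abelian form, for every prime $p$.
The proof counts dimensions in two exact sequences.
It needs two classical facts from arithmetic: $X_{K_\infty,S}$ is torsion, and the Galois group of the maximal $S$-ramified pro-$p$-extension of $k$ has fewer relations than generators.
We also recover their theorem on the Iwasawa adjoint, and we remove two of their hypotheses.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $p$ be any prime number, and let a subscript $\infty$ indicate the cyclotomic $\Z_p$-extension of a number field.
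Take a finite abelian $p$-extension $K/k$ of totally real fields, and a finite set $S$ of places of $k$ that includes the archimedean places and those ramified in $K_\infty$.
For an algebraic extension $F$ of $k$, denote by $M_{F,S}$ its maximal abelian pro-$p$-extension unramified outside $S$.
The subject of this paper is the module
\[
X = X_{K_\infty,S} = \Gal(M_{K_\infty,S}/K_\infty)
\]
over $\cR=\Z_p[[\cG]]$, where $\cG=\Gal(K_\infty/k)$.

Work on the Fitting ideal of $X$, begun by Greither and Kurihara \cite{GK}, indicated that $X$ becomes more complicated as the $p$-rank of $G=\Gal(K_\infty/k_\infty)$ grows.
Kataoka and Kurihara made this precise in terms of the minimal number $\gen_\cR(X)$ of generators and the minimal number $r_\cR(X)$ of relations.
Write $\rank_p A=\dim_{\F_p}A/pA$ for an abelian group $A$.

\begin{thm}[{\cite[Theorem 1.1]{KK}}]\label{thm:abelian}
With $s=\rank_p G$ and $t=\rank_p\Gal(M_{k,S}/K_\infty)$, one has
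\[
\max\left\{\frac{s(s+1)}{2},\,t\right\}\le \gen_\cR(X)\le \frac{s(s+1)}{2}+t
\]
and
\[
r_\cR(X)=\gen_\cR(X)+\frac{s(s+1)(s+2)}{6}.
\]
\end{thm}

Our aim is a simpler proof of this theorem and of its full version \cite[Theorem 3.3]{KK}, which allows non-abelian $G$ and gives all the higher terms of the minimal resolution (see Theorem \ref{thm:main}).
We also reprove the companion result \cite[Theorem 3.4]{KK} on the Iwasawa adjoint (see Theorem \ref{thm:dual}).

\begin{rem}
Two hypotheses of \cite{KK} turn out to be unnecessary.
The group $\cG$ need not be the direct product of $G$ and $\Z_p$, as is required in \cite[Assumption 3.1]{KK}.
Also, $S$ need not contain the archimedean places when $p=2$; this was suggested on numerical grounds in \cite[\S 7.3]{KK}.
\end{rem}

The only earlier proof we know is that of \cite{KK}.
It first constructs a four-term Tate sequence from a perfect complex of Burns and Flach.
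Three separate arguments follow: specialization to discrete valuation rings for the lower bound $s(s+1)/2$, dimension shifting for the relations, and a descent in two stages for the bounds involving $t$.
The theorem on the adjoint uses, in addition, the theory of shifts of Fitting invariants.

We work instead with the sequences
\begin{equation}\label{eq:intro}
0\to X\to Y\to I\to 0,
\qquad
0\to\cR^{d-1}\to\cR^{d}\to Y\to 0,
\end{equation}
where $I$ is the augmentation ideal of $\cR$.
They come from the generators and relations of a Galois group by a count of ranks.
A single long exact sequence of $\Tor$ then expresses both $\gen_\cR(X)$ and $r_\cR(X)$ through the dimension $e$ of one kernel, and the lower bound $s(s+1)/2$ is the inequality $e\ge0$.
A single five-term sequence gives both bounds involving $t$.
The Burns--Flach complex, the Tate sequence, specialization and Fitting invariants are not needed, and no result of \cite{KK} is used.

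The module $Y$ is classical.
It is the Alexander module of Crowell's exact sequence, and the value of Gruenberg's translation functor \cite[\S 10.5]{Gru}.
Its use in Iwasawa theory, and the fact that it has projective dimension at most one under the usual cohomological hypotheses, go back to Nguyen Quang Do \cite{Ngu} and Jannsen \cite{Jan}.
See also \cite[Chapter V, \S 6]{NSW} and Ritter--Weiss \cite{RW}, and see \cite[\S 2]{Tan} and \cite{Kat} for recent uses of such modules.
Our derivation of \eqref{eq:intro} is the rank argument familiar from presentations of knot groups.
Long exact sequences of $\Tor$ and the Hochschild--Serre sequence also occur in \cite[\S\S 5.4, 6.2]{KK}.
What we add is the observation that, with \eqref{eq:intro} as the starting point, these two tools suffice for the whole theorem.

We fix notation in \S\ref{sec:prelim} and state the general theorems in \S\ref{sec:state}.
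The sequences \eqref{eq:intro} are constructed in \S\ref{sec:seq}, and the theorems are proved in \S\ref{sec:pf}.
In \S\ref{sec:examples} we account for two numerical observations of \cite{KK}.

\section{Algebraic preliminaries}\label{sec:prelim}

In this section, $\cG=G\rtimes\Gamma$ is a semidirect product of a finite $p$-group $G$ and $\Gamma\simeq\Z_p$.
The ring $\cR=\Z_p[[\cG]]$ is Noetherian and local, with maximal ideal $\fm$ and residue field $\F_p$.
Let $I$ be its augmentation ideal.
The symbol $\dim$ always means dimension over $\F_p$.

\subsection{Minimal resolutions and ranks}

For a finitely generated left $\cR$-module $M$, put
\[
T_n(M)=\Tor_n^\cR(\F_p,M),\qquad r_n(M)=\dim T_n(M).
\]
A free resolution is \emph{minimal} if its differentials vanish modulo $\fm$.
The $n$-th term of a minimal resolution of $M$ is $\cR^{r_n(M)}$, so that $\gen_\cR(M)=r_0(M)$ and $r_\cR(M)=r_1(M)$.

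The ring $\cR$ is free of rank $\#G$ over the domain $\Lambda=\Z_p[[\Gamma]]$.
By the \emph{rank} of $M$ we mean its $\Lambda$-rank divided by $\#G$.
Rank is additive in exact sequences, both $\cR$ and $I$ have rank one, and a free module has no nonzero submodule of rank zero.
The same notation applies to right modules.

\subsection{Group homology}

For $n\ge0$ put
\[
b_n=\dim H_n(\cG,\F_p)=r_n(\Z_p),
\qquad
s_n=\dim H_n(G,\F_p)_{\cG/G},
\]
and put $s_{-1}=0$.
If $\cG=G\times\Gamma$, then $s_n$ is simply $\dim H_n(G,\F_p)$.
If moreover $G$ is a product of $s$ nontrivial cyclic groups, the K\"unneth formula gives $\sum_n s_nz^n=(1-z)^{-s}$, and hence
\begin{equation}\label{eq:abelian}
s_2=\frac{s(s+1)}{2},\qquad s_3=\frac{s(s+1)(s+2)}{6}.
\end{equation}

\begin{lem}\label{lem:hom}
For $n\ge0$ we have $r_n(I)=b_{n+1}$ and $b_n=s_n+s_{n-1}$.
Moreover,
\[
\rank_pH_2(\cG,\Z_p)=b_2-b_1+1=s_2.
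\]
\end{lem}

\begin{proof}
Deleting the first term $\cR$ from a minimal resolution of $\Z_p$ leaves a minimal resolution of $I$, whence $r_n(I)=b_{n+1}$.
As $\cG/G\simeq\Z_p$, the Hochschild--Serre spectral sequence reduces to
\[
0\to H_n(G,\F_p)_\Gamma\to H_n(\cG,\F_p)\to H_{n-1}(G,\F_p)^\Gamma\to0 .
\]
The invariants and coinvariants of a finite $\Gamma$-module have the same order, so $b_n=s_n+s_{n-1}$.
In particular $b_2-b_1+1=s_2$.
Finally, consider the universal coefficient sequence
\[
0\to H_2(\cG,\Z_p)/p\to H_2(\cG,\F_p)\to\cG^{\ab}[p]\to0 .
\]
Its last term has dimension $b_1-1$, because $\cG^{\ab}$ has $p$-rank $b_1$ and $\Z_p$-rank one.
\end{proof}

\section{The main results}\label{sec:state}

\subsection{Setting}

From now on, $k$ is a totally real number field, and $K_\infty$ is a totally real pro-$p$ Galois extension of $k$ that contains $k_\infty$ and is finite over it.
The finite set $S$ is only required to contain the places of $k$ that ramify in $K_\infty$; these include the $p$-adic places.
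Define $\cG$, $G$, $\cR$, $M_{k,S}$ and $X$ as in \S\ref{sec:intro}.

Lifting a topological generator of $\Gal(k_\infty/k)$, we write $\cG=G\rtimes\Gamma$, so that \S\ref{sec:prelim} applies.
The fixed field $K$ of $\Gamma$ is a totally real number field whose cyclotomic $\Z_p$-extension is $K_\infty$.

\subsection{The statements}

\begin{thm}\label{thm:main}
Let $t=\rank_p\Gal(M_{k,S}/M_{k,S}\cap K_\infty)$.
\begin{itemize}
\item[(1)] We have $\max\{s_2,t\}\le\gen_\cR(X)\le s_2+t$.
\item[(2)] We have $r_1(X)-r_0(X)=s_3$, and $r_n(X)=s_{n+2}+s_{n+1}$ for $n\ge2$.
\end{itemize}
\end{thm}

When $\cG$ is abelian, $K_\infty\subset M_{k,S}$, and Theorem \ref{thm:abelian} follows by \eqref{eq:abelian}.

The Iwasawa adjoint of $X$ is the right $\cR$-module $X^*=\Ext^1_\cR(X,\cR)$.

\begin{thm}\label{thm:dual}
Let $t'=\rank_p\Gal(M_{k,S}/k_\infty)$.
\begin{itemize}
\item[(1)] We have $\gen_\cR(X^*)=t'$.
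\item[(2)] If $G\ne1$, then $r_1(X^*)=t'+1$, $r_2(X^*)=2$, and $r_n(X^*)=s_{n-2}+s_{n-3}$ for $n\ge3$.
If $G=1$, then $r_1(X^*)=t'$, and $r_n(X^*)=0$ for $n\ge2$.
\end{itemize}
\end{thm}

Theorems 3.3 and 3.4 of \cite{KK} are the cases in which $\cG=G\times\Gamma$ and $S$ contains the archimedean places.

\section{The two exact sequences}\label{sec:seq}

Let $\Pi$ be the Galois group of the maximal pro-$p$-extension of $k$ unramified outside $S$, and let $N$ be the kernel of $\Pi\twoheadrightarrow\cG$.
Then $N^{\ab}=X$ and $\Pi^{\ab}=\Gal(M_{k,S}/k)$.
Put
\[
d=\dim H_1(\Pi,\F_p),\qquad \rho=\dim H_2(\Pi,\F_p);
\]
these are the minimal numbers of generators and relations of $\Pi$.
We use the following two classical facts, neither of which involves the action of $G$.

\begin{itemize}
\item[(A)] \emph{The $\Lambda$-module $X$ is finitely generated and torsion.}
\item[(B)] \emph{The number $d$ is finite, and $\rho\le d-1$.}
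\end{itemize}

Fact (A) is Iwasawa's theorem for the totally real field $K$; see \cite{Iwa} or \cite[(10.3.22), (10.3.25)]{NSW}.
Omitting archimedean places from $S$ only replaces $X$ by a quotient.

Fact (B) is Shafarevich's bound for the totally real field $k$.
If $S$ contains the archimedean places, which we may assume for odd $p$, it can be read off from Tate's Euler characteristic formula \cite[(8.7.4)]{NSW}.
Indeed, for the Galois group $G_S$ of the maximal $S$-ramified extension of $k$, that formula says $\dim H^2(G_S,\F_p)=\dim H^1(G_S,\F_p)-1<\infty$.
Inflation from the maximal pro-$p$ quotient $\Pi$ is bijective on $H^1$ and injective on $H^2$, which gives (B).
For $p=2$ and any finite $S$ containing the $2$-adic places, the equality $1-d+\rho=0$ is part of \cite[Theorem 1]{Sch}.

\begin{prop}\label{prop:Y}
There are exact sequences of $\cR$-modules
\begin{gather}
0\to X\to Y\to I\to0,\label{eq:XYI}\\
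0\to\cR^{d-1}\xrightarrow{\ \alpha\ }\cR^d\to Y\to0,\label{eq:Y}
\end{gather}
in which the matrix of $\alpha$ has entries in $\fm$.
\end{prop}

\begin{proof}
By the topological Nakayama lemma, $\Z_p$ has a minimal resolution $F_\bullet$ by free compact modules over the local ring $A=\Z_p[[\Pi]]$ (for compact modules, see \cite[Chapter V, \S 2]{NSW}).
Minimality means that $F_n$ has rank $\dim H_n(\Pi,\F_p)$, so the resolution begins
\[
\cdots\to A^\rho\to A^d\to A\to\Z_p\to0 .
\]
It is also a free resolution over $\Z_p[[N]]$.
Hence its complex of $N$-coinvariants
\[
\cdots\to\cR^\rho\xrightarrow{\ \alpha\ }\cR^d\xrightarrow{\ \beta\ }\cR,
\]
whose matrices have entries in $\fm$, computes the $\cR$-modules $H_n(N,\Z_p)$.
In degrees $0$ and $1$, this says that $\Img\beta=I$ and $\Ker\beta/\Img\alpha\simeq N^{\ab}=X$.
Thus $Y=\Cok\alpha$ fits into \eqref{eq:XYI}.

By (A) and \eqref{eq:XYI}, $Y$ has rank one.
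Therefore $\Ker\alpha$ has rank $\rho-d+1$, which is at most zero by (B).
It follows that $\rho=d-1$ and $\Ker\alpha=0$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:dual}}\label{sec:pf}

\subsection{Proof of Theorem \ref{thm:main}}\label{ss:pf_main}

By \eqref{eq:Y}, we have $r_0(Y)=d$, $r_1(Y)=d-1$, and $r_n(Y)=0$ for $n\ge2$.
Take the long exact sequence of $\Tor$ for \eqref{eq:XYI}, and use Lemma \ref{lem:hom}.
For $n\ge2$ we get
\[
r_n(X)=r_{n+1}(I)=s_{n+2}+s_{n+1}.
\]
The rest of the sequence, with dimensions written underneath, is
\[
0\to\underset{b_3}{T_2(I)}\to\underset{r_1(X)}{T_1(X)}\to\underset{d-1}{T_1(Y)}
\xrightarrow{\ \theta\ }\underset{b_2}{T_1(I)}\to\underset{r_0(X)}{T_0(X)}
\to\underset{d}{T_0(Y)}\to\underset{b_1}{T_0(I)}\to0 .
\]
Put $e=\dim\Ker\theta$.
Cutting the sequence at $\Ker\theta$ gives $r_1(X)=b_3+e$ and $r_0(X)=e-(d-1)+b_2+d-b_1$, that is,
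\begin{equation}\label{eq:e}
r_0(X)=s_2+e,\qquad r_1(X)=s_3+s_2+e .
\end{equation}
This proves (2), and also $\gen_\cR(X)\ge s_2$.

The five-term homology sequence of $1\to N\to\Pi\to\cG\to1$ ends with
\[
H_2(\cG,\Z_p)\to X_\cG\to\Pi^{\ab}\to\cG^{\ab}\to0 .
\]
The kernel of $\Pi^{\ab}\to\cG^{\ab}$ is $\Gal(M_{k,S}/M_{k,S}\cap K_\infty)$, which has $p$-rank $t$.
The first term has $p$-rank $s_2$ by Lemma \ref{lem:hom}.
Hence $t\le\rank_pX_\cG\le s_2+t$.
Since $\rank_pX_\cG=\dim X/\fm X=\gen_\cR(X)$, this proves (1).
\qed

\subsection{Proof of Theorem \ref{thm:dual}}

Write $M^+=\Hom_\cR(M,\cR)$.
As a $G$-module, $\cR$ is induced, and $\cR^G\simeq\Z_p[[\cG/G]]$.
So
\[
\Ext^i_\cR(\Z_p,\cR)=H^i(\cG,\cR)\simeq H^i(\cG/G,\Z_p[[\cG/G]]),
\]
which is the trivial module $\Z_p$ for $i=1$ and is zero otherwise.
Dualizing $0\to I\to\cR\to\Z_p\to0$, we find that $\Ext^i_\cR(I,\cR)=0$ for $i\ge1$, and we obtain an exact sequence
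\begin{equation}\label{eq:Iplus}
0\to\cR\to I^+\to\Z_p\to0 .
\end{equation}
Also $X^+=0$ by (A).
Thus \eqref{eq:XYI} gives $Y^+\simeq I^+$ and $\Ext^1_\cR(Y,\cR)\simeq X^*$, and the dual of \eqref{eq:Y} is the exact sequence
\begin{equation}\label{eq:dual}
0\to I^+\xrightarrow{\ \beta^+\ }\cR^d\xrightarrow{\ \alpha^+\ }\cR^{d-1}\to X^*\to0 .
\end{equation}
Here $\beta^+$ is composition with the surjection $\beta\colon\cR^d\to I$.
The entries of $\alpha^+$ lie in $\fm$, so $r_0(X^*)=d-1$.
This equals $t'$, because $\Pi^{\ab}\simeq\Z_p\times\Gal(M_{k,S}/k_\infty)$.
We have proved (1).

If $G=1$, then $I\simeq\cR$ and $\beta$ splits.
So $\Cok\beta^+$ is free of rank $d-1$, and (2) follows.

Suppose that $G\ne1$.
Then $\cG$ is not procyclic, so $r_0(I)=b_1\ge2$.
No homomorphism $I\to\cR$ is surjective, since a surjection would be an isomorphism by comparison of ranks.
Hence every $f\in I^+$ takes values in $\fm$, and so $\Img\beta^+\subset\fm^{\oplus d}$.
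Splicing \eqref{eq:dual} with a minimal resolution of $I^+$ therefore gives a minimal resolution of $X^*$.
Thus
\[
r_1(X^*)=d=t'+1,\qquad r_n(X^*)=r_{n-2}(I^+)\quad(n\ge2).
\]
The long exact sequence of $\Tor$ for \eqref{eq:Iplus} shows that
\[
r_0(I^+)\in\{1,2\},\qquad r_1(I^+)=b_1+r_0(I^+)-2,\qquad r_n(I^+)=b_n\quad(n\ge2).
\]
If $I^+$ were cyclic, it would be free, as it has rank one.
This would give $0=r_1(I^+)=b_1-1$, which is false.
So $r_0(I^+)=2$, and $r_n(I^+)=b_n=s_n+s_{n-1}$ for all $n\ge1$.
This proves (2).
\qed

\section{Examples}\label{sec:examples}

This section is not needed for the proofs above.
We begin by identifying the integer $e$ in \eqref{eq:e}.

\begin{prop}\label{prop:exact}
We have
\[
\gen_\cR(X)=s_2+\dim\Ker\bigl(H_2(\Pi,\F_p)\to H_2(\cG,\F_p)\bigr).
\]
\end{prop}

\begin{proof}
Let $F_\bullet$ be as in the proof of Proposition \ref{prop:Y}, and let $Q_\bullet$ be a minimal resolution of $\Z_p$ over $\cR$.
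Extend the projection $A\to\cR$ to a chain map $F_\bullet\to Q_\bullet$.
Modulo the maximal ideals, its component in degree $2$ is the natural map $H_2(\Pi,\F_p)\to H_2(\cG,\F_p)$.
The chain map factors through $(F_\bullet)_N$, and its components in degrees $1$ and $2$ lift $Y\to I$ to a map from the resolution \eqref{eq:Y} of $Y$ to the resolution $Q_{\ge1}$ of $I$.
Hence the natural map is identified with $\theta$, and we apply \eqref{eq:e}.
\end{proof}

\subsection{The case $p=2$ with archimedean places}

Let $p=2$, and let $S$ contain the archimedean places.
A complex conjugation $c\in\Pi$ generates a subgroup of order two that maps isomorphically onto the quotient $\Gal(k(\sqrt{-1})/k)$ of $\Pi$.
So $H_2(\langle c\rangle,\F_2)\simeq\F_2$ injects into $H_2(\Pi,\F_2)$.
Its image in $H_2(\cG,\F_2)$ is zero, because $K_\infty$ is totally real.
Proposition \ref{prop:exact} now gives
\[
\gen_\cR(X)\ge s_2+1 .
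\]
This explains why the value $s(s+1)/2$ never occurs in the computations of \cite[\S 7.2]{KK}.

\subsection{The case $p=2$ without archimedean places}

Let $p=2$, $k=\Q$, $K=\Q(\sqrt{\ell_1},\dots,\sqrt{\ell_s})$ and $S=\{2,\ell_1,\dots,\ell_s\}$, where the $\ell_i$ are distinct primes congruent to $1$ modulo $4$.
The Kronecker--Weber theorem gives $\Gal(M_{\Q,S}/K_\infty)\simeq\prod_i 2\Z_2/(\ell_i-1)\Z_2$, so $t=s$.
By Theorem \ref{thm:main},
\[
\frac{s(s+1)}{2}\le\gen_\cR(X)\le\frac{s(s+1)}{2}+s .
\]
These are the inequalities suggested by the data in \cite[\S 7.3]{KK}.

\end{document}
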